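\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts,bbm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\KL}{\mathsf{KL}}

\begin{document}
\title[An elementary proof for empirical Gromov-Wasserstein]{An elementary proof of convergence rates for empirical Gromov-Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kato and Wang on the $L^1$ error of the empirical Gromov-Wasserstein (GW) distance between marginals on $\R^{d_x}$ and $\R^{d_y}$ with finite polynomial moments. The argument is self-contained and uses neither duality nor empirical process theory. It bounds the bias from above by exchanging partners between two matched samples, and it bounds downward deviations by averaging empirical optimal couplings that have nearly the same moments. One of the three terms in the original bound disappears along the way. As a result, when $\min\{d_x,d_y\}>4$, the rate $n^{-\frac{2}{\min\{d_x,d_y\}}}$ holds under a moment of any order greater than eight, whereas the order previously required grew with the dimensions.
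\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Gromov-Wasserstein (GW) distance \cite{Mem11,Stu12} compares probability measures on different spaces by asking how well a coupling can preserve pairwise distances. For $\mu$ on $\R^{d_x}$ and $\nu$ on $\R^{d_y}$, the square of the $(2,2)$-GW distance is
\begin{equation}
D(\mu,\nu) := \inf_{\pi \in \Pi(\mu,\nu)} \iint \big( \|x-x'\|^2 - \|y-y'\|^2 \big)^2 \, d\pi(x,y)\, d\pi(x',y'),
\label{eq: GW}
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings.

Suppose that $D(\mu,\nu)$ is estimated by plugging in empirical distributions of $n$ observations from each marginal. For compact supports and $d_x \wedge d_y > 4$, \cite{ZGMS24} proved that the expected error is $O(n^{-2/(d_x \wedge d_y)})$. The main theorem of Kato and Wang \cite[Theorem 3.1]{KW25} extends this to marginals with finite polynomial moments. Its proof passes from GW to a family of optimal transport (OT) problems, and then relies on the entropy of convex functions, on the theory of unbounded empirical OT from \cite{SH25}, and on moment estimates for dual potentials.

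The goal of this paper is to prove that theorem without these tools. We work with couplings only, and the probabilistic input consists of the inequalities of Markov, Jensen and Cauchy-Schwarz. The resulting bound is stronger than the original one, since it omits the term that forced the number of moments to grow with the dimensions. The minimax lower bounds and deviation inequalities of \cite{KW25} are not revisited here.

\subsection{Literature review}
Rates for estimating OT costs between two different measures were obtained through duality in \cite{CRL20,MNW24,HSM24}, and \cite{SH25} transferred them to unbounded supports by cutting a coupling into bounded pieces. For GW, the recent works \cite{LOW26a,LOW26b,Pal26} cover other exponents, again through duality and for compact supports. We know of no proof of the unbounded result other than that in \cite{KW25}.

Our bias bound builds on an idea in \cite{KW26}. To bound the empirical Wasserstein cost for compactly supported marginals, that paper draws two samples from an optimal coupling, matches the midpoints of the sampled pairs, and averages the two cross-couplings. A related exchange is applied to the bias of entropic OT in \cite[Appendix B]{PPT26}. The midpoint is the coordinate of Minty \cite{Min62}, which \cite{EN22} used to quantize optimal couplings. What we add is a replacement for the midpoint that suits the GW cost, takes values in the smaller of the two spaces, and is rescaled on each dyadic shell to accommodate unbounded supports. The multiscale matching itself is classical \cite{Dud69,DSS13,FG15}, and the expansion of the GW objective around a coupling is also the starting point of \cite{LOW26b}.

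Our bound on downward deviations discretizes a finite-dimensional parameter, as does \cite{KW25}. It then follows the principle that a data-dependent choice with low entropy creates little bias \cite{RZ16,XR17}, using an inequality of Csisz\'ar \cite{Csi84} and a variant of the rounding procedure of \cite{AWR17}. We have not seen this combination applied to empirical OT or GW. Everything that we borrow is proved below in the form in which it is needed.

\subsection{Organization}
Section \ref{sec: preliminaries} fixes the setting and recalls the bound of \cite{KW25}. Section \ref{sec: main} states the theorem and the two one-sided estimates behind it, and Section \ref{sec: proofs} proves them. The appendix contains Csisz\'ar's inequality.

\subsection{Notation}
We write $a \wedge b$ and $a \vee b$ for the minimum and maximum, and $a_+ = a \vee 0$. The Euclidean and maximum norms are $\|\cdot\|$ and $\|\cdot\|_\infty$. For a signed measure $\xi$, we set $\xi(f) = \int f \, d\xi$ and denote its total variation measure by $|\xi|$. Moments are denoted by $\mom_p(\mu) = \int \|x\|^p \, d\mu$, and relative entropy by $\KL(\mu' \| \mu) = \int \log (d\mu'/d\mu) \, d\mu'$. The letter $C$ and the symbol $\lesssim$ refer to constants that depend only on $d_x, d_y$ and the parameters $q, M$ introduced next.

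\section{Preliminaries}
\label{sec: preliminaries}
Fix $q \in (2,\infty)$ and $M \ge 1$. From now on, $\mu$ and $\nu$ are Borel probability measures on $\R^{d_x}$ and $\R^{d_y}$ with
\begin{equation}
\mom_{4q}(\mu) \vee \mom_{4q}(\nu) \le M.
\label{eq: moment}
\end{equation}
Let $\hat\mu_n$ and $\hat\nu_m$ be the empirical distributions of independent i.i.d. samples $X_1,\dots,X_n \sim \mu$ and $Y_1,\dots,Y_m \sim \nu$. We abbreviate
\[
D := D(\mu,\nu), \quad \hat D := D(\hat\mu_n,\hat\nu_m), \quad N := n \wedge m, \quad d := d_x \wedge d_y,
\]
and assume $N \ge 2$. Since the problem is symmetric in the two marginals, we take $d = d_x$. Points of $\calZ := \R^{d_x} \times \R^{d_y}$ are written $z = (x,y)$.

\subsection{Optimal transport}
It will be convenient to write OT as a maximization problem,
\[
H_c(\mu',\nu') := \sup_{\gamma \in \Pi(\mu',\nu')} \gamma(c).
\]
By an \textit{empirical coupling} we mean a random measure $\hat\gamma = \sum_{i,j} P_{ij}\delta_{(X_i,Y_j)}$, where $P$ is a nonnegative matrix with row sums $1/n$ and column sums $1/m$ that depends measurably on the data. These matrices form a compact set, and they represent all of $\Pi(\hat\mu_n,\hat\nu_m)$. By the usual measurable selection of optimizers, $\hat D$ is attained by an empirical coupling, and so is $H_c(\hat\mu_n,\hat\nu_m)$ for continuous $c$.

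We measure growth by the weight
\[
w(z) := 1 + \|x\|^4 + \|y\|^4.
\]
By (\ref{eq: moment}), every $\pi \in \Pi(\mu,\nu)$ and every empirical coupling $\hat\gamma$ satisfy
\begin{equation}
\pi(w^2) \lesssim 1 \quad \text{and} \quad \E[\hat\gamma(w^2)] \lesssim 1.
\label{eq: weight}
\end{equation}

\subsection{Gromov-Wasserstein distance}
Let $K(z,z')$ be the integrand in (\ref{eq: GW}), and put $Q(\xi) := \iint K \, d\xi \, d\xi$ for a signed measure $\xi$, so that $D = \inf_{\pi \in \Pi(\mu,\nu)} Q(\pi)$. Let $\Phi(z) \in \R^\ell$ list the monomials in $z$ of degree at most four, and note that $\|\Phi(z)\|_\infty \le w(z)$. Since $K$ is a polynomial of degree four, $Q(\xi)$ is a fixed quadratic form in the vector $\xi(\Phi)$. Hence $0 \le D \lesssim 1$, and for probability measures $\gamma,\gamma'$ on $\calZ$,
\begin{equation}
|Q(\gamma) - Q(\gamma')| \lesssim \big( \gamma(w) + \gamma'(w) \big) \, \| \gamma(\Phi) - \gamma'(\Phi) \|_\infty.
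\label{eq: Lipschitz}
\end{equation}

\subsection{Prior results for upper bounds}
The rate for compactly supported marginals \cite{ZGMS24} is
\[
\varphi_{n,m} := N^{-\frac{2}{d \vee 4}} (\log N)^{\mathbbm{1}_{\{d=4\}}}.
\]
Under (\ref{eq: moment}), Theorem 3.1 in \cite{KW25} states that
\begin{equation}
\E\big[ |\hat D - D| \big] \lesssim \varphi_{n,m} + \sqrt{\frac{\log N}{N}} + N^{\frac{1-q}{q}} \Big\{ N^{\frac{2(d_x \vee d_y)}{q}} \wedge N^{\frac{d_xd_y}{2q}} \Big\} \log N.
\label{eq: KW}
\end{equation}
The proof there writes $D$, after centering, as an infimum of penalized OT costs over a matrix parameter. To bound $\hat D$ from above, it applies the main theorem of \cite{SH25}, whose hypothesis is checked using dual regularity, entropy estimates and chaining. To bound $\hat D$ from below, it applies a maximal inequality to dual potentials indexed by a net of matrices. The last term in (\ref{eq: KW}) arises because only polynomial moments of these potentials are available.

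\section{Main results}
\label{sec: main}

Our result is (\ref{eq: KW}) with its last term deleted.

\begin{theorem}[Upper bounds under finite moment conditions]
\label{thm: main}
Let $q \in (2,\infty)$ and $M \ge 1$. For all $n,m \ge 2$,
\[
\sup_{(\mu,\nu) :\, \mom_{4q}(\mu) \vee \mom_{4q}(\nu) \le M} \E\Big[ \big| D(\hat\mu_n,\hat\nu_m) - D(\mu,\nu) \big| \Big] \lesssim \varphi_{n,m} + \sqrt{\frac{\log (n \wedge m)}{n \wedge m}},
\]
with a constant determined by $d_x,d_y,q$ and $M$.
\end{theorem}

For $d \ge 4$, the theorem gives the compact support rate $\varphi_{n,m}$ for every $q > 2$, while (\ref{eq: KW}) needs $q > (d+2d_xd_y)/(d-2)$. When $d_x=d_y=5$, for example, the threshold for the order of the moments drops from $220/3$ to $8$. For $d < 4$, the rate is $\sqrt{(\log N)/N}$ for every $q>2$. The question raised in \cite{KW25} of whether this logarithm can be removed is not settled here.

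The theorem follows from two one-sided estimates.

\begin{proposition}[Bias]
\label{prop: bias}
Under (\ref{eq: moment}), $\E[\hat D] - D \lesssim \varphi_{n,m}$.
\end{proposition}

The mechanism is easiest to see for the linear objective $c(x,y) = \langle x,y \rangle$. Draw two independent samples of pairs from a coupling $\pi$ and match them. If matched pairs $(x,y)$ and $(x',y')$ exchange partners, we obtain couplings between \textit{independent} samples from $\mu$ and $\nu$. Each exchange lowers the objective by
\[
\langle x-x', y-y' \rangle \le \| (x+y) - (x'+y') \|^2,
\]
so it suffices to match the sums $x+y$ in $\R^d$ with quadratic cost. For GW, the linearized objective $c$ is convex in $x$, and $\nabla_x c$ takes over the role of $y$.

\begin{proposition}[Downward deviations]
\label{prop: down}
Under (\ref{eq: moment}), $\E[(D - \hat D)_+] \lesssim \sqrt{(\log N)/N}$.
\end{proposition}

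The mean of an optimal empirical coupling belongs to $\Pi(\mu,\nu)$, but averaging may increase the nonconvex functional $Q$. We therefore average only over an event on which the moments of the coupling, and hence $Q$, are almost constant. Polynomially many such events are enough, so conditioning on one of them typically moves the marginals by $O((\log N)/N)$ in relative entropy. It then remains to repair the marginals.

\section{Proofs}
\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: main}}
Take expectations in $|\hat D - D| = (\hat D - D) + 2(D - \hat D)_+$ and apply Propositions \ref{prop: bias} and \ref{prop: down}. \qed

\subsection{Proof of Proposition \ref{prop: bias}}
Fix any $\pi \in \Pi(\mu,\nu)$, and define
\[
c(x,y) := \int \|x-x'\|^2 \|y-y'\|^2 \, d\pi(x',y').
\]
This polynomial is convex in $x$, and its gradient $g := \nabla_x c : \calZ \to \R^{d}$ satisfies $\|g(z)\| \lesssim (1+\|z\|)^3$. Convexity gives $c(x,y) - c(x',y) \le \langle g(z), x-x' \rangle$. Adding the same inequality with $z$ and $z'$ interchanged, we obtain
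\begin{equation}
c(x,y) + c(x',y') - c(x,y') - c(x',y) \le \langle x-x', g(z) - g(z') \rangle =: \Delta(z,z').
\label{eq: exchange}
\end{equation}
We begin with a matching lemma for $\Delta$.

\begin{lemma}
\label{lem: matching}
Let $Z_1,\dots,Z_N,Z_1',\dots,Z_N'$ be i.i.d. with law $\pi$. Then, with $\sigma$ ranging over the permutations of $\{1,\dots,N\}$,
\[
\E\left[ \min_\sigma \frac{1}{N} \sum_{i=1}^N \Delta(Z_i,Z'_{\sigma(i)}) \right] \lesssim \varphi_{n,m}.
\]
\end{lemma}

\begin{proof}
For $k \ge 0$, let $S_k := \{ z : 2^k \le 1+\|z\| < 2^{k+1} \}$. Markov's inequality gives $\pi(S_k) \lesssim 2^{-4qk}$. The map
\[
\psi_k(z) := 2^{-k}x + 2^{-3k}g(z) \in \R^d
\]
is bounded on $S_k$, uniformly in $k$. Since $\langle a,b \rangle \le \|a+b\|^2$, we have
\[
\Delta(z,z') \le 16^k \|\psi_k(z) - \psi_k(z')\|^2.
\]
For $j \ge 0$, partition $S_k$ into \textit{cells of level $j$} according to the dyadic cube of side $2^{-j}$ that contains $\psi_k(z)$. These partitions are nested, $S_k$ has $\lesssim 2^{jd}$ nonempty cells of level $j$, and two points in one such cell satisfy $\Delta \lesssim 16^k4^{-j}$. For arbitrary $z \in S_k$ and $z' \in S_{k'}$, the growth bound on $g$ gives $\Delta(z,z') \lesssim 16^k + 16^{k'}$.

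Let $L := \lfloor d^{-1}\log_2 N \rfloor$, and match greedily in stages $j = L,L-1,\dots,0$. At stage $j$, within each cell of level $j$, pair as many unmatched $Z_i$ with unmatched $Z'_{i'}$ as possible. After stage $0$, pair the remaining points arbitrarily.

Let $\Lambda_{k,j}$ be the number of points of either sample in $S_k$ that are unmatched after stage $j$. The pairs formed up to then lie within cells of level $j$, so such a cell $A$ contains exactly $|\sum_i (\mathbbm{1}_A(Z_i) - \mathbbm{1}_A(Z_i'))|$ unmatched points. This number has mean at most $\sqrt{2N\pi(A)}$. Summing over the cells by the Cauchy-Schwarz inequality,
\[
\E[\Lambda_{k,j}] \lesssim \sqrt{N 2^{jd}\pi(S_k)}.
\]
A pair formed in $S_k$ at stage $L$ costs $\lesssim 16^k4^{-L}$. Every other pair is formed immediately after some stage $j$, and its cost is covered by charging $C16^k4^{-j}$ to each of its two points, where $k$ is the index of that point's shell. The expected total cost, divided by $N$, is therefore
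\[
\lesssim \sum_{k \ge 0} 16^k \bigg( 4^{-L}\pi(S_k) + \sum_{j=0}^L 4^{-j} \sqrt{\frac{2^{jd}\pi(S_k)}{N}} \bigg) \lesssim N^{-2/d} + N^{-1/2}\sum_{j=0}^L 2^{j(d/2-2)}.
\]
Here we used $16^k\sqrt{\pi(S_k)} \lesssim 2^{(4-2q)k}$, which is summable because $q>2$. The last sum is $\lesssim 1$ if $d<4$, $\lesssim \log N$ if $d=4$, and $\lesssim N^{1/2-2/d}$ if $d>4$. In each case the bound is $\lesssim \varphi_{n,m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: bias}]
\textbf{Step 1} (Linearization). Let $\hat\gamma$ be an empirical coupling that attains $H_c(\hat\mu_n,\hat\nu_m)$, and put $\xi := \hat\gamma - \pi$. We have $\int K(z,z') \, d\pi(z') = a(x) + b(y) - 2c(z)$ for polynomials $a$ and $b$ of degree at most four, so
\[
\hat D \le Q(\hat\gamma) = Q(\pi) + 2\xi(a) + 2\xi(b) - 4\xi(c) + Q(\xi).
\]
The marginals of $\xi$ are $\hat\mu_n - \mu$ and $\hat\nu_m - \nu$. In particular, $\xi(a)$ and $\xi(b)$ have mean zero.

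To bound $Q(\xi)$, expand $K$ into terms $f(z)h(z')$, where $f$ and $h$ are monomials. The total degree is four, so the terms in which $f$ involves both $x$ and $y$ and $h$ involves both $x'$ and $y'$ are linear in each of these four vectors. They add up to $-8\langle x,x' \rangle \langle y,y' \rangle$, and their contribution to $Q(\xi)$ is $-8\sum_{i,j} \xi(x_iy_j)^2 \le 0$. In every other term, one factor, say $f$, is a function of $x$ alone or of $y$ alone. Then $\xi(f)$ is a centered sample mean, and (\ref{eq: weight}) gives $\E[\xi(f)^2] \lesssim 1/N$ and $\E[\xi(h)^2] \lesssim 1$. By the Cauchy-Schwarz inequality, $\E[Q(\xi)] \le CN^{-1/2}$. Thus
\begin{equation}
\E[\hat D] \le Q(\pi) + 4\big( \pi(c) - \E[H_c(\hat\mu_n,\hat\nu_m)] \big) + CN^{-1/2}.
\label{eq: linearization}
\end{equation}

\medskip

\textbf{Step 2} (Exchanging partners). Each of $\hat\mu_n$ and $\hat\nu_m$ is the average of the empirical distributions of its subsamples of size $N$, and an average of couplings is a coupling of the averages. Hence $\E[H_c(\hat\mu_n,\hat\nu_m)] \ge \E[H_c(\hat\mu_N,\hat\nu_N)]$.

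Take $Z_i = (U_i,V_i)$ and $Z_i' = (U_i',V_i')$ as in Lemma \ref{lem: matching}. Let $H$ be the value of $H_c$ at the empirical distributions of $(U_i)$ and $(V_i')$, and let $H'$ be its value at those of $(U_i')$ and $(V_i)$. In both cases the two samples are independent, so $H$ and $H'$ have the law of $H_c(\hat\mu_N,\hat\nu_N)$. For every permutation $\sigma$, (\ref{eq: exchange}) gives
\[
\begin{split}
H + H' &\ge \frac{1}{N}\sum_{i=1}^N \big( c(U_i,V'_{\sigma(i)}) + c(U'_{\sigma(i)},V_i) \big) \\
&\ge \frac{1}{N}\sum_{i=1}^N \big( c(Z_i) + c(Z_i') \big) - \frac{1}{N}\sum_{i=1}^N \Delta(Z_i,Z'_{\sigma(i)}).
\end{split}
\]
Choosing the best $\sigma$, taking expectations and applying Lemma \ref{lem: matching}, we find that
\[
\pi(c) - \E[H_c(\hat\mu_n,\hat\nu_m)] \le C\varphi_{n,m}.
\]
With (\ref{eq: linearization}), this gives $\E[\hat D] \le Q(\pi) + C\varphi_{n,m}$. The constant does not depend on $\pi$, so we may take the infimum over $\pi \in \Pi(\mu,\nu)$.
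\end{proof}

\subsection{Proof of Proposition \ref{prop: down}}
The next lemma repairs a measure whose marginals are nearly correct.

\begin{lemma}
\label{lem: repair}
Let $\gamma$ be a probability measure on $\calZ$ with $\gamma(w^2) < \infty$, whose marginals $\mu',\nu'$ satisfy $\KL(\mu'\|\mu) \vee \KL(\nu'\|\nu) \le \epsilon^2/2$ for some $\epsilon \ge 0$. Then there is $\pi \in \Pi(\mu,\nu)$ such that
\[
|\pi - \gamma|(w) \lesssim \epsilon \sqrt{\gamma(w^2)}.
\]
\end{lemma}

\begin{proof}
Put $r := d\mu'/d\mu$ and $s := d\nu'/d\nu$. Taylor's theorem gives $t\log t - t + 1 \ge \frac{(t-1)^2}{2(t \vee 1)}$ for $t \ge 0$. Substituting $t=r$ and integrating against $\mu$,
\begin{equation}
\int (1-r)_+^2 \, d\mu + \int (1-1/r)_+^2 \, d\mu' \le \epsilon^2,
\label{eq: entropy}
\end{equation}
and the same holds for $s,\nu,\nu'$.

Remove the excess mass by setting $d\gamma_0 := d\gamma/(1 \vee r(x) \vee s(y))$. The marginals of $\gamma_0$ are at most $\mu$ and $\nu$, and the two deficits have the same total mass. Adding their normalized product to $\gamma_0$ (or nothing, if they vanish) produces $\pi \in \Pi(\mu,\nu)$ with $\pi \ge \gamma_0$. Since also $\gamma \ge \gamma_0$,
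\[
|\pi - \gamma|(w) \le (\pi - \gamma_0)(w) + (\gamma - \gamma_0)(w) = (\pi - \gamma)(w) + 2(\gamma - \gamma_0)(w).
\]
The Cauchy-Schwarz inequality and (\ref{eq: entropy}) bound both terms:
\begin{align*}
(\pi - \gamma)(w) &= \int \|x\|^4 (1-r) \, d\mu + \int \|y\|^4 (1-s) \, d\nu \le \epsilon \big( \sqrt{\mom_8(\mu)} + \sqrt{\mom_8(\nu)} \big), \\
(\gamma - \gamma_0)(w) &\le \int w \, \big\{ (1-1/r(x))_+ + (1-1/s(y))_+ \big\} \, d\gamma \le 2\epsilon \sqrt{\gamma(w^2)}.
\end{align*}
As $\gamma(w^2) \ge 1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: down}]
Let $\hat\gamma$ be an empirical coupling with $Q(\hat\gamma) = \hat D$. Set
\[
R := 2 + \mom_4(\mu) + \mom_4(\nu) \lesssim 1 \quad \text{and} \quad B_0 := \{ \hat\gamma(w) > R \}.
\]
The variable $\hat\gamma(w) = 1 + \mom_4(\hat\mu_n) + \mom_4(\hat\nu_m)$ has mean $R-1$ and variance $\lesssim 1/N$, so $\Prob(B_0) \lesssim 1/N$. On $B_0$ we simply use $(D - \hat D)_+ \le D \lesssim 1$.

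Outside $B_0$, the vector $\hat\gamma(\Phi)$ lies in $[-R,R]^\ell$. Partition this cube into $N^\ell$ subcubes of side $2R/N$, and split the complement of $B_0$ into events $B_1,\dots,B_{N^\ell}$ according to the subcube containing $\hat\gamma(\Phi)$. Write $p_j := \Prob(B_j)$, and discard the events with $p_j = 0$. For $j \ge 1$, consider the deterministic probability measure
\[
\gamma_j := \E[\hat\gamma \mid B_j].
\]
Its moment vector $\gamma_j(\Phi)$ lies in the closure of the $j$-th subcube, and (\ref{eq: weight}) gives
\begin{equation}
\sum_{j \ge 1} p_j \gamma_j(w^2) \le \E[\hat\gamma(w^2)] \lesssim 1.
\label{eq: average}
\end{equation}
The marginals of $\gamma_j$ are $\E[\hat\mu_n \mid B_j]$ and $\E[\hat\nu_m \mid B_j]$. By Lemma \ref{lem: Csiszar}, their relative entropies with respect to $\mu$ and $\nu$ are at most $N^{-1}\log(1/p_j)$. Let $\pi_j \in \Pi(\mu,\nu)$ be the coupling that Lemma \ref{lem: repair} provides for $\gamma_j$. Since $\pi_j(w) = R-1$, (\ref{eq: Lipschitz}) shows that on $B_j$,
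\[
\begin{split}
(D - \hat D)_+ \le |Q(\pi_j) - Q(\hat\gamma)| &\lesssim \|\hat\gamma(\Phi) - \gamma_j(\Phi)\|_\infty + |\pi_j - \gamma_j|(w) \\
&\lesssim \frac{1}{N} + \sqrt{\frac{\gamma_j(w^2)\log(1/p_j)}{N}}.
\end{split}
\]
Multiply by $p_j$, sum over $j$, and use the Cauchy-Schwarz inequality with (\ref{eq: average}) to get
\[
\E[(D - \hat D)_+] \lesssim \frac{1}{N} + \bigg( \frac{1}{N}\sum_{j \ge 0} p_j \log\frac{1}{p_j} \bigg)^{1/2}.
\]
By Jensen's inequality, the sum is at most $\log(N^\ell+1) \lesssim \log N$, which proves the proposition.
\end{proof}

\appendix

\section{Technical tools}

\subsection{Conditioning an empirical distribution}
The following inequality goes back to \cite{Csi84}. The event $B$ may depend on both samples.

\begin{lemma}
\label{lem: Csiszar}
Let $B$ be an event of positive probability, and let $\mu_B := \E[\hat\mu_n \mid B]$. Then
\[
\KL(\mu_B \| \mu) \le \frac{1}{n}\log\frac{1}{\Prob(B)}.
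\]
\end{lemma}

\begin{proof}
Since $\mu_B \le \mu/\Prob(B)$, the density $r := d\mu_B/d\mu$ exists and is bounded. By independence, $\E[\prod_{i=1}^n r(X_i)] = 1$. Jensen's inequality now gives
\[
n\,\KL(\mu_B\|\mu) = \E\bigg[ \log\prod_{i=1}^n r(X_i) \,\bigg|\, B \bigg] \le \log \E\bigg[ \prod_{i=1}^n r(X_i) \,\bigg|\, B \bigg] \le \log\frac{1}{\Prob(B)}. \qedhere
\]
\end{proof}

\end{document}
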